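\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{On Nash Equilibria in Terminal Games with Three Payoff Values
and in Play-Once Multistage Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Nash equilibria in pure stationary strategies in finite
$n$-person deterministic graphical games. Such a game is {\em terminal}
if everybody prefers every terminal to an infinite play, and
{\em play-once} if nobody controls two positions.
Boros, Gurvich, and Makino proved that equilibria exist in terminal games
with at most three terminals and in play-once games.
We strengthen both theorems.
A terminal game with any number of terminals has an equilibrium if each
player has at most three distinct terminal payoffs. Moreover, one arbitrary
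player and all players with a single position may be exempted from this
condition. Equilibria also exist in all three-person terminal games with
four terminals, and in all terminal games with single-peaked payoffs.
Finally, a play-once game has an equilibrium even when cycles in different
strongly connected components are different outcomes, which answers an open
question.
\newline
{\bf Keywords:}
deterministic graphical game, terminal game, play-once game,
multistage game, Nash equilibrium, pure stationary strategy, attractor.
\end{abstract}

\section{Introduction}

A {\em deterministic graphical} (DG) game is played on a finite directed
graph $G=(V,E)$, whose vertices are the positions and whose arcs are the
moves. The positions without moves form the set $T$ of terminals, and the
remaining ones are divided among $n$ players. Every player selects in
advance one move in each position that the player controls. Starting from
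an initial position $v_0$, the selected moves lead either to a terminal,
which is then the outcome, or into a directed cycle, and then the outcome
is $\infty$. We ask whether there is a {\em Nash equilibrium} (NE) in these
pure stationary strategies.

The model goes back to Washburn \cite{Was90}, who treated the two-person
zero-sum case; see also \cite{AHMS12}. For two players a NE exists under
arbitrary preferences \cite{BG03}, as a consequence of Gurvich's theorem on
tight game forms \cite{Gur75}. Games without a NE were found for four
players in \cite{GO14} and for three players in \cite{BGMOV18}.
Positive results are known for symmetric digraphs \cite{BFGV24} and, in
randomized stationary strategies, for several classes of win/lose objectives
\cite{AMS26}.

Two restrictions have received particular attention. A game is
{\em terminal} if each player prefers each terminal to $\infty$, and it is
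{\em play-once} if no player controls more than one position. Boros and
Gurvich \cite{BG03} showed that a terminal game has a NE if it is play-once
or if $|T|\leq 2$. The case $|T|=3$ was announced by Boros and Rand
\cite{BR09}, whose proof turned out to be flawed; see
\cite[Section 3]{Gur18}. It was settled by Boros, Gurvich, and Makino
\cite{BGM25}, who proved that a NE exists in every terminal DG game with
$|T|\leq 3$ and in every play-once DG game. To our knowledge, these two
theorems have not been improved in the literature.

The authors of \cite{BGM25} conjectured that the bound on $|T|$ is not
needed. They also asked whether their theorems hold for {\em multistage}
games, in which the outcome of an infinite play is the strongly connected
component where it stays. For play-once games this question was raised
earlier in \cite[Section 3]{Gur18}.

Our first result bounds the number of payoff values instead of the number
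of terminals. A NE is called {\em terminal} if its outcome is in $T$.

\begin{theorem}\label{t-values}
Let $\Gamma$ be a terminal DG game in which every player, with at most one
exception, either controls at most one position or has at most three
distinct payoffs on $T$. Then $\Gamma$ has a NE. It has a terminal NE if
$T$ is reachable from $v_0$.
\end{theorem}

Theorem \ref{t-values} contains both the three-terminal theorem of
\cite{BGM25} and the result of \cite{BG03} on terminal play-once games.
It cannot be obtained by merging terminals, since different players may
have different ties. The next two theorems allow strict preferences on more
than three terminals for several players with many positions.

\begin{theorem}\label{t-four}
The conclusion of Theorem \ref{t-values} holds for every terminal DG game
with $|T|\leq 4$ in which at most three players control more than one
position. In particular, it holds for all three-person terminal games with
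four terminals.
\end{theorem}

\begin{theorem}\label{t-peaked}
The conclusion of Theorem \ref{t-values} holds for every terminal DG game
with single-peaked payoffs on $T$.
\end{theorem}

Our last result answers the question about play-once games.

\begin{theorem}\label{t-multistage}
Every play-once multistage game has a NE.
\end{theorem}

All four proofs give polynomial algorithms. Theorems
\ref{t-values}--\ref{t-peaked} follow from one criterion, Theorem
\ref{t-criterion} below. As in \cite{BGM25}, we examine a minimal
counter-example, and we take two of our reductions from that paper.
The new step removes a set of terminals whenever the coalition of players
who dislike it can avoid it. This is an $n$-person version of the
elimination of bad outcomes in Gurvich's algorithm for two-person games;
see \cite[Section 2.1]{Gur18}. For Theorem \ref{t-multistage} we adapt the
argument of \cite[Section 5]{BGM25}, which combines a minimal feedback arc
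set, backward induction, and rerouting towards the play.

Section \ref{s2} fixes the notation, and Section \ref{s3} contains two
observations and an example. Theorems \ref{t-values}--\ref{t-peaked} are
proved in Section \ref{s4} and Theorem \ref{t-multistage} in Section
\ref{s5}. Section \ref{s6} describes the cases that we leave undecided.

\section{Concepts, Definitions, and Notation}
\label{s2}

\noindent\textbf{Positions and moves}:
The digraph $G=(V,E)$ may have loops. We write $N^+(v)$ for the set of
out-neighbors of $v$, so that $T=\{v\in V\mid N^+(v)=\emptyset\}$.
The set of players is $I=\{1,\dots,n\}$, and $V\setminus T$ is the disjoint
union of the possibly empty sets $V_i$, $i\in I$. The player who controls
$v\in V\setminus T$ is denoted by $i(v)$, and we set
\[
J=\{i\in I\mid |V_i|\geq 2\}.
\]
The initial position $v_0$ is not a terminal. A move is {\em terminal} if
it enters $T$. All paths are directed and have no repeated positions.

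\medskip

\noindent\textbf{Situations and outcomes}:
A {\em situation} $\sigma$ selects a position $\sigma(v)\in N^+(v)$ for
every $v\in V\setminus T$. We call $(v,\sigma(v))$ a move of $\sigma$.
The restriction of $\sigma$ to $V_i$ is the {\em strategy} of player $i$.
The {\em play} of $\sigma$ is the maximal walk from $v_0$ along the moves
of $\sigma$. If the play is finite, its {\em outcome} $g(\sigma)$ is its
last position.

In a DG game all infinite plays have the outcome $\infty$. In a
{\em multistage} game \cite{Gur18} there is a separate outcome $c_K$ for
each strongly connected component $K$ of $G$ that contains a directed
cycle. It is the outcome of all infinite plays that eventually stay in $K$.

\medskip

\noindent\textbf{Payoffs and equilibria}:
Player $i$ maximizes a real payoff $u_i$ defined on the outcomes.
Ties are allowed. A situation $\sigma$ is a NE if
$u_i(g(\sigma'))\leq u_i(g(\sigma))$ for every $i\in I$ and every situation
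$\sigma'$ that agrees with $\sigma$ outside $V_i$.

A DG game is terminal if $u_i(t)>u_i(\infty)$ for all $i\in I$ and
$t\in T$. The payoffs are {\em single-peaked} on $T$ if the terminals can
be numbered $t_1,\dots,t_p$ so that
\[
u_i(t_l)\geq \min\{u_i(t_k),u_i(t_m)\}
\quad\text{for all } i\in I \text{ and } k<l<m.
\]

\medskip

\noindent\textbf{Admissible paths}:
A path from $v_0$ is {\em $i$-admissible} for a situation $\sigma$ if each
of its moves that starts outside $V_i$ is a move of $\sigma$.

\section{Simple observations and an example}
\label{s3}

We begin with the trivial case of Theorems \ref{t-values}--\ref{t-peaked}.

\begin{lemma}\label{l-unreachable}
If $T$ is not reachable from $v_0$ in a DG game, then every situation is
a NE.
\end{lemma}

\begin{proof}
All situations have the outcome $\infty$.
\end{proof}

Throughout Section \ref{s4} we recognize equilibria by the following test.

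\begin{lemma}\label{l-paths}
In a terminal DG game, a situation $\sigma$ with $g(\sigma)=a\in T$ is a NE
if and only if $u_i(t)\leq u_i(a)$ for every player $i$ and every terminal
$t$ at which an $i$-admissible path for $\sigma$ ends.
\end{lemma}

\begin{proof}
If $\sigma'$ agrees with $\sigma$ outside $V_i$ and has a finite play, then
this play is an $i$-admissible path for $\sigma$. Conversely, player $i$
can turn any $i$-admissible path to a terminal into the play, because the
path does not repeat positions. An infinite play is never an improvement
over $a$.
\end{proof}

The next example marks a limit of Theorem \ref{t-multistage}: cycles within
one component cannot be treated as different outcomes.

\begin{proposition}\label{p-cycles}
If each directed cycle is a separate outcome, then a play-once game with
three positions may have no NE.
\end{proposition}

\begin{proof}
Let $V=\{1,2,3\}$, let $E$ consist of all six arcs between distinct
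positions, let $V_i=\{i\}$, and let $v_0=1$. The outcomes are the cycles
$C_{12},C_{13},C_{23},C_{123},C_{132}$. Choose payoffs such that
\begin{gather*}
u_1(C_{123})>u_1(C_{13})>u_1(C_{12})>u_1(C_{132}),\\
u_2(C_{132})>u_2(C_{23})>u_2(C_{12})>u_2(C_{123}),\\
u_3(C_{132})>u_3(C_{13}),\qquad u_3(C_{123})>u_3(C_{23}).
\end{gather*}
For each of the eight situations $\sigma(1)\sigma(2)\sigma(3)$, the table
names a player who gains by switching to the other available move.
\[
\begin{array}{l|cccccccc}
\text{situation}   & 211 & 311 & 312 & 212 & 232 & 231 & 331 & 332\\
\hline
\text{outcome}     & C_{12} & C_{13} & C_{132} & C_{12} & C_{23} & C_{123} & C_{13} & C_{23}\\
\text{player}      & 1 & 3 & 1 & 2 & 3 & 2 & 1 & 2\\
\text{new outcome} & C_{13} & C_{132} & C_{12} & C_{23} & C_{123} & C_{12} & C_{123} & C_{132}
\end{array}
\]
Hence no situation is a NE.
\end{proof}

Games with one outcome per cycle were studied, for two players and
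symmetric digraphs, in \cite{BGMW11}.

\section{Terminal DG games}
\label{s4}

Let $X\subseteq T$ be nonempty. We use three notions.
\begin{itemize}
\item A terminal $y\in X$ is {\em safe in $X$} if there are no $i\in J$ and
$x,s,t\in X$ such that
\begin{equation}\label{e-chain}
u_i(x)<u_i(y)<u_i(s)<u_i(t).
\end{equation}
\item A set $S\subseteq X$ is {\em low in $X$} for player $i$ if
$u_i(s)\leq u_i(t)$ for all $s\in S$ and $t\in X\setminus S$.
\item The set $X$ is {\em split} if it has disjoint nonempty subsets
$S_1,S_2$ such that for each $i\in I$ at least one of them is low in $X$.
We do not require that $S_1\cup S_2=X$.
\end{itemize}

\begin{theorem}\label{t-criterion}
Let $\Gamma$ be a terminal DG game in which $T$ is reachable from $v_0$.
Suppose that every nonempty $X\subseteq T$ is split or contains a terminal
that is safe in $X$. Then $\Gamma$ has a terminal NE.
\end{theorem}

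Suppose that Theorem \ref{t-criterion} is false, and fix a counter-example
$\Gamma$ with the least value of $|V|+|E|$. Each smaller game constructed
below keeps the payoffs of $\Gamma$, has a subset of $T$ as its terminals,
and gives no player a new position. It therefore inherits the hypothesis
on the sets $X$. Hence it has a terminal NE as soon as one of its terminals
is reachable from $v_0$.

We shall show that $\Gamma$ has the following properties. The second and
the third are taken from \cite{BGM25}, and we prove them again because we
allow ties. The set $A(S)$ in the fourth is defined after Lemma
\ref{l-no1m}.

\begin{description}
\item[(NoUR)] No unreachable positions: every position is reachable from
$v_0$.
\item[(NofT)] Every non-terminal position has a non-terminal move.
\item[(No1M)] For every terminal move $(v,a)$ there is $t\in T$ with
$u_{i(v)}(t)>u_{i(v)}(a)$.
\item[(NoBP)] No bypass: for every nonempty $S\subseteq T$, every path from
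$v_0$ to $T$ meets $A(S)$.
\end{description}

\begin{lemma}\label{l-nour}
The game $\Gamma$ satisfies (NoUR).
\end{lemma}

\begin{proof}
Otherwise, delete the unreachable positions. The smaller game has a
terminal NE. Any extension of it is a terminal NE of $\Gamma$, since no
play visits a deleted position.
\end{proof}

\begin{lemma}\label{l-noft}
The game $\Gamma$ satisfies (NofT).
\end{lemma}

\begin{proof}
Suppose that $v\notin T$ and $N^+(v)\subseteq T$. Let $a$ maximize
$u_{i(v)}$ on $N^+(v)$. If $v=v_0$, then every situation with
$\sigma(v_0)=a$ is a terminal NE, a contradiction. So $v\neq v_0$.
Form $\Gamma'$ by deleting $v$ and replacing each move $(w,v)$ by $(w,a)$.
By (NoUR), the terminal $a$ is reachable in $\Gamma'$, so $\Gamma'$ has a
terminal NE $\sigma'$.

Put $\sigma(v)=a$. For every other non-terminal position $w$, put
$\sigma(w)=\sigma'(w)$ if $(w,\sigma'(w))\in E$, and $\sigma(w)=v$
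otherwise. Then $\sigma$ is a situation of $\Gamma$ with
$g(\sigma)=g(\sigma')$.

Let $P$ be an $i$-admissible path for $\sigma$ ending in a terminal $t$.
If $P$ avoids $v$, then it is also $i$-admissible for $\sigma'$.
Otherwise $P$ ends with two moves $(w,v),(v,t)$, where $t=a$ or $i=i(v)$.
In both cases $u_i(t)\leq u_i(a)$, and replacing these two moves by $(w,a)$
gives an $i$-admissible path for $\sigma'$. So always
$u_i(t)\leq u_i(g(\sigma'))$. By Lemma \ref{l-paths}, $\sigma$ is a
terminal NE of $\Gamma$, a contradiction.
\end{proof}

\begin{lemma}\label{l-no1m}
The game $\Gamma$ satisfies (No1M).
\end{lemma}

\begin{proof}
Suppose that $(v,a)$ is a terminal move and that $a$ maximizes $u_{i(v)}$
on $T$. Form $\Gamma'$ by deleting all other moves from $v$. This game is
smaller by (NofT), and $a$ is reachable in it by (NoUR). Let $\sigma$ be a
terminal NE of $\Gamma'$.

Since $\sigma$ is not a NE of $\Gamma$, some player $i$ has an
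$i$-admissible path to a terminal better than $g(\sigma)$. This path uses a
deleted move, so $i=i(v)$. Its part up to $v$, followed by $(v,a)$, is
$i$-admissible in $\Gamma'$. Hence $u_i(g(\sigma))\geq u_i(a)$, and no
terminal is better than $g(\sigma)$ for $i$, a contradiction.
\end{proof}

Now let $S\subseteq T$ be nonempty. We call a position $v\in V_i$
{\em $S$-averse} if
\begin{enumerate}
\item[(i)] $S$ is low in $T$ for player $i$, or
\item[(ii)] $V_i=\{v\}$, and there is a terminal move $(v,b)$ such that
$u_i(b)>u_i(s)$ for all $s\in S$.
\end{enumerate}
Set $A^0=S$. Obtain $A^{k+1}$ from $A^k$ by adding every non-terminal
position $v$ such that
\[
\begin{cases}
N^+(v)\subseteq A^k & \text{if $v$ is $S$-averse},\\
N^+(v)\cap A^k\neq\emptyset & \text{if $v$ is not $S$-averse}.
\end{cases}
\]
Let $A(S)$ be the union of the sets $A^k$. The {\em rank} of $v\in A(S)$ is
the least $k$ with $v\in A^k$. Thus $A(S)$ is the usual attractor of $S$
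against the $S$-averse positions, as computed by retrograde analysis
\cite{AHMS12}. The following facts are immediate from the definition.
\begin{description}
\item[(A1)] $A(S)\cap T=S$.
\item[(A2)] Every non-terminal $v\in A(S)$ has a move to a position of
$A(S)$ of smaller rank. If $v$ is $S$-averse, then all its moves are of
this kind.
\item[(A3)] Every non-terminal $v\notin A(S)$ has a move to a position
outside $A(S)$. If $v$ is not $S$-averse, then all its moves are of this
kind.
\end{description}

\begin{lemma}\label{l-nobp}
The game $\Gamma$ satisfies (NoBP).
\end{lemma}

\begin{proof}
Write $A=A(S)$, and suppose that some path from $v_0$ to $T$ avoids $A$.
Let $\Gamma'$ be the game induced on $V\setminus A$. By (A1) and (A3), its
set of terminals is $T\setminus S$, and by assumption one of them is
reachable. So $\Gamma'$ has a terminal NE $\sigma'$. Its outcome $a$ lies
in $T\setminus S$. Extend $\sigma'$ to a situation $\sigma$ of $\Gamma$ by
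choosing a rank-decreasing move in every position of $A\setminus S$.
Then $g(\sigma)=a$.

Let $P$ be an $i$-admissible path for $\sigma$ ending in a terminal $t$.
We show that $u_i(t)\leq u_i(a)$. If $P$ avoids $A$, this holds because
$\sigma'$ is a NE of $\Gamma'$. Otherwise, let $(v,w)$ be the first move of
$P$ that enters $A$. This is not a move of $\sigma'$, so $v\in V_i$.
By (A3), the position $v$ is $S$-averse. There are two cases.

\begin{description}
\item[Case 1: $v$ satisfies (i).]
Then all positions of player $i$ are $S$-averse. By (A2) and the choice of
$\sigma$, the path $P$ never leaves $A$ after $w$. Hence $t\in S$.
Since $S$ is low in $T$ for $i$ and $a\notin S$, we get
$u_i(t)\leq u_i(a)$.

\item[Case 2: $v$ satisfies (ii).]
Then $i$ has no other position, so from $w$ on the path $P$ follows
$\sigma$, and again $t\in S$. The terminal $b$ in (ii) does not belong to
$S$. Therefore the part of $P$ up to $v$, followed by $(v,b)$, is an
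$i$-admissible path for $\sigma'$ in $\Gamma'$. This gives
$u_i(a)\geq u_i(b)>u_i(t)$.
\end{description}
By Lemma \ref{l-paths}, $\sigma$ is a terminal NE of $\Gamma$, a
contradiction.
\end{proof}

\begin{lemma}\label{l-nosplit}
In the game $\Gamma$, the set $T$ is not split.
\end{lemma}

\begin{proof}
Suppose that $S_1,S_2$ split $T$. Then every non-terminal position is
$S_1$-averse or $S_2$-averse.

We claim that $A(S_1)\cap A(S_2)=\emptyset$. If not, choose $v$ in the
intersection with the least sum of the two ranks. By (A1), $v$ is not a
terminal. Without loss of generality, it is $S_1$-averse. By (A2), it has
a move $(v,w)$ that decreases the rank in $A(S_2)$. Like every move from
$v$, this move also decreases the rank in $A(S_1)$. So $w$ contradicts the
choice of $v$, and the claim follows.

Take a path from $v_0$ to $T$. By (NoBP), it meets $A(S_1)\cup A(S_2)$.
Let $w$ be its first position in this union, say $w\in A(S_1)$.
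Follow the path up to $w$, and continue to $S_1$ by rank-decreasing moves
in $A(S_1)$. The resulting path from $v_0$ to $T$ avoids $A(S_2)$, which
contradicts (NoBP).
\end{proof}

\begin{proof}[\rm\textbf{Completion of the proof of Theorem \ref{t-criterion}}]
By Lemma \ref{l-nosplit} and the hypothesis, some terminal $y$ is safe in
$T$. Write $A=A(\{y\})$, and let ``averse'' mean $\{y\}$-averse.
Let $R$ be the set of positions reachable from $v_0$ by paths that avoid
$A$; it is empty if $v_0\in A$. Put $L=A\cup R$, so that $v_0\in L$.

By (NoBP), the set $R$ contains no terminal, and hence $L\cap T=\{y\}$.
Every move from $R$ ends in $L$. Together with (A2), this shows that
\begin{equation}\label{e-L}
\begin{gathered}
\text{every non-terminal position of $L$ has a move into $L$, and}\\
\text{every move from an averse position of $L$ ends in $L$.}
\end{gathered}
\end{equation}
There is a path $P$ from $v_0$ to $y$ inside $L$. To get one, follow any
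path from $v_0$ to $T$ until it first meets $A$, and then use
rank-decreasing moves.

Define a situation $\sigma$ as follows. On $P$, choose the moves of $P$.
In the other non-terminal positions of $L$, choose moves into $L$.
In the non-terminal positions outside $L$, choose non-terminal moves, which
exist by (NofT). Then $g(\sigma)=y$, no move of $\sigma$ leaves $L$, and
every terminal move of $\sigma$ enters $y$.

Since $\Gamma$ is a counter-example, $\sigma$ is not a NE. By Lemma
\ref{l-paths}, some player $i$ has an $i$-admissible path $P'$ ending in a
terminal $s$ with $u_i(s)>u_i(y)$. Its last move $(v,s)$ is not a move of
$\sigma$, so $v\in V_i$. By (No1M), there is $t\in T$ with $u_i(t)>u_i(s)$.

The path $P'$ starts in $L$ and ends outside $L$. Let $(w,w')$ be a move of
$P'$ that leaves $L$. Then $w\in V_i$, and by \eqref{e-L} the position $w$
is not averse. As (i) fails for $w$, there is $x\in T$ with
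$u_i(x)<u_i(y)$. Furthermore, $i\in J$, since otherwise $v=w$ would be the
only position of $i$ and the move $(v,s)$ would give (ii).
Thus $i\in J$ and \eqref{e-chain} holds. This contradicts the safety of $y$
and proves the theorem.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorems \ref{t-values}, \ref{t-four},
and \ref{t-peaked}}]
By Lemma \ref{l-unreachable}, we may assume that $T$ is reachable from
$v_0$. It remains to check the hypothesis of Theorem \ref{t-criterion} for
a nonempty set $X\subseteq T$. If $|X|\leq 3$, then every $y\in X$ is safe
in $X$. So let $|X|\geq 4$.

For Theorem \ref{t-values}, let $y$ minimize the payoff of the exceptional
player on $X$; if there is no such player, take any $y\in X$. Then
\eqref{e-chain} is impossible for the exceptional player. It is also
impossible for the other players in $J$, who have at most three payoff
values on $T$. Hence $y$ is safe in $X$.

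For Theorem \ref{t-four}, we have $|X|=4$. If \eqref{e-chain} holds, then
player $i$ orders $X$ strictly and $y$ is third best in this order.
So each player of $J$ prevents at most one terminal from being safe.
Since $|J|\leq 3$, one of the four terminals is safe in $X$.

For Theorem \ref{t-peaked}, let $t_k$ and $t_m$ be the elements of $X$ with
the least and the greatest index. Every $u_i$ attains its minimum on $X$ at
$t_k$ or at $t_m$. Hence the sets $\{t_k\}$ and $\{t_m\}$ split $X$.
\end{proof}

\begin{remark} $~$
\begin{itemize}
\item The proof is a recursive algorithm. Apply the reductions of Lemmas
\ref{l-nour}--\ref{l-no1m} while possible. Then compute $A(\{y\})$ for a
safe terminal $y$, or $A(S_1)$ and $A(S_2)$ for a split. Either Lemma
\ref{l-nobp} reduces the game further, or the final construction gives a
NE. Each reduction decreases $|V|+|E|$. In the settings of Theorems
\ref{t-values}--\ref{t-peaked}, a safe terminal or a split by two
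singletons is found by inspection, so the running time is polynomial.
\item For $n=2$, either the two players have a common worst terminal in
$X$, which is safe, or their worst terminals split $X$. So Theorem
\ref{t-criterion} also covers two-person terminal games.
\end{itemize}
\end{remark}

\section{Play-once multistage games}
\label{s5}

Let $\Gamma$ be a play-once multistage game with arbitrary payoffs.
We write $u_v$ for the payoff of the player who controls $v$. By a
{\em component} we mean a strongly connected component of $G$.

We first assign an outcome $h(v)$ to every position $v$, and a successor
$\rho(v)\in N^+(v)$ to every non-terminal position. For $t\in T$, put
$h(t)=t$. The other components are treated in reverse topological order.
Thus, when we come to $K$, the value $h(w)$ is known for every move $(v,w)$
that leaves $K$.

If $K$ contains no directed cycle, put $Q_K=F_K=\emptyset$. Otherwise, let
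\[
S_K=\{v\in K\mid u_v(h(w))>u_v(c_K)
\text{ for some } w\in N^+(v)\setminus K\}.
\]
Let $Q_K$ be the set of positions of $K\setminus S_K$ from which a directed
cycle is reachable within the induced subgraph $G[K\setminus S_K]$.
Every directed cycle of $G[K\setminus Q_K]$ meets $S_K$. We can therefore
choose an inclusion-minimal set $F_K$ of moves of $G[K\setminus Q_K]$, all
starting in $S_K$, such that $G[K\setminus Q_K]-F_K$ is acyclic.

For $v\in Q_K$, put $h(v)=c_K$ and choose $\rho(v)\in N^+(v)\cap Q_K$.
Treat the positions $v\in K\setminus Q_K$ in reverse topological order of
$G[K\setminus Q_K]-F_K$. Among the moves $(v,w)\in E\setminus F_K$, choose
one that maximizes $u_v(h(w))$, and put $\rho(v)=w$ and $h(v)=h(w)$.
Such a move exists, because only positions of $S_K$ have moves in $F_K$,
and each of them also has a move that leaves $K$.

Let $Q$ and $F$ be the unions of all sets $Q_K$ and $F_K$, respectively.
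Let $H_0$ be the digraph on $V$ formed by the moves of $E\setminus F$ that
start outside $Q$.

\begin{lemma}\label{l-values}
The digraph $H_0$ is acyclic, and the following statements hold.
\begin{enumerate}
\item[(a)] The function $h$ is constant along the $\rho$-walk from any
position $v$, and this walk has the outcome $h(v)$.
\item[(b)] If $(v,w)$ is a move of $H_0$, or if $v\in Q_K$ and
$w\in N^+(v)\setminus K$, then $u_v(h(w))\leq u_v(h(v))$.
\item[(c)] If $(v,w)\in F_K$, then $u_v(c_K)<u_v(h(v))$, and $v$ is
reachable from $w$ in $H_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A directed cycle of $H_0$ would lie in one component $K$ and avoid both
$Q_K$ and $F_K$, which is impossible. Hence every $\rho$-walk follows $H_0$
until it reaches a terminal or a set $Q_K$, and in the latter case it stays
in $Q_K$. Since $h(\rho(v))=h(v)$ for all $v\notin T$, we obtain (a).

In (b), the first case follows from the choice of $\rho(v)$. The second
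follows from $v\notin S_K$ and $h(v)=c_K$.

In (c), we have $v\in S_K$. So $v$ has a move $(v,w')$ leaving $K$ with
$u_v(h(w'))>u_v(c_K)$. This move belongs to $H_0$, and (b) gives the
inequality. Finally, by the minimality of $F_K$, the move $(v,w)$ closes a
directed cycle with moves of $G[K\setminus Q_K]-F_K$, and these are moves
of $H_0$.
\end{proof}

Let $a=h(v_0)$, and let $P$ be the set of positions on the $\rho$-walk from
$v_0$. If $a=c_K$, put $K^*=K$; if $a$ is a terminal, put $K^*=\emptyset$.
Let $H$ be obtained from $H_0$ by adding all moves of $G[K^*]$. Since $H_0$
is acyclic and $h$ equals $a$ on $P$, we have that
\begin{equation}\label{e-Kstar}
\text{every directed cycle of $H$ lies in $K^*$, and } P\cap Q\subseteq K^*.
\end{equation}
Let $U$ be the set of positions from which $P$ is reachable in $H$.
Then $P\cup K^*\subseteq U$.

We now define a situation $\sigma$. On $P$ and outside $U$, it agrees with
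$\rho$. In a position of $U\setminus P$, it takes the first move of a
shortest path to $P$ in $H$. Clearly, $g(\sigma)=a$.

\begin{lemma}\label{l-walks}
If $w\in U$, then the $\sigma$-walk from $w$ uses only moves of $H$ and has
the outcome $a$. If $w\notin U$, then this walk avoids $U$ and has the
outcome $h(w)$.
\end{lemma}

\begin{proof}
From $w\in U$, the walk reaches $P$ along moves of $H$ and then follows
$\rho$. The moves of $\rho$ from $P\setminus Q$ belong to $H_0$. By
\eqref{e-Kstar}, those from $P\cap Q$ belong to $G[K^*]$. This proves the
first statement.

For the second, by Lemma \ref{l-values}(a) it suffices to show that
$\rho(w)\notin U$ for every non-terminal $w\notin U$. If $w\notin Q$, this
holds because $(w,\rho(w))$ is a move of $H$. If $w\in Q_K$, then
$K\neq K^*$, as $K^*\subseteq U$. So the position $\rho(w)\in Q_K$ has no
moves in $H$, and by \eqref{e-Kstar} it is not in $P$. Hence
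$\rho(w)\notin U$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{t-multistage}}]
We show that $\sigma$ is a NE. Only a player whose position is in $P$ can
change the play. Let $v\in P\setminus T$, so that $h(v)=a$, and suppose
that its owner switches to a move $(v,w)$.

\begin{description}
\item[Case 1: $w\notin U$.]
By Lemma \ref{l-walks}, the new outcome is $h(w)$. By Lemma
\ref{l-values}(c), we have $(v,w)\notin F$. If $v\notin Q$, then $(v,w)$ is
a move of $H_0$. If $v\in Q$, then $v\in K^*$ and $w\notin K^*$. In both
cases Lemma \ref{l-values}(b) gives $u_v(h(w))\leq u_v(a)$.

\item[Case 2: $w\in U$, and the $\sigma$-walk from $w$ avoids $v$.]
By Lemma \ref{l-walks}, the outcome remains $a$.

\item[Case 3: $w\in U$, and the $\sigma$-walk from $w$ visits $v$.]
The new play ends in a directed cycle formed by $(v,w)$ and moves of $H$.
Its outcome is $c_K$, where $K$ is the component of $v$. If $K=K^*$, this
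outcome is $a$. Otherwise \eqref{e-Kstar} shows that $(v,w)$ is not a move
of $H$ and that $v\notin Q$. Hence $(v,w)\in F_K$, and Lemma
\ref{l-values}(c) gives $u_v(c_K)<u_v(a)$.
\end{description}
In none of the cases does the player gain, so $\sigma$ is a NE.
\end{proof}

The construction clearly takes polynomial time. If each player assigns the
same payoff to all outcomes $c_K$, then Theorem \ref{t-multistage} becomes
the play-once theorem of \cite{BGM25}.

\section{Discussions}
\label{s6}

We were not able to remove the restriction on the players from Theorem
\ref{t-four}. Thus we do not decide whether every terminal DG game with
four terminals has a NE. Theorem \ref{t-criterion} shows that, in a
counter-example, each of the four terminals would have to be the third
choice of some player with strict preferences and several positions.
The criterion does not apply, for instance, to four players in $J$ with
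\[
u_i(t_{i+1})>u_i(t_i)>u_i(t_{i+2})>u_i(t_{i+3}),
\qquad i\in\mathbb{Z}/4\mathbb{Z}.
\]
Here no terminal is safe in $T$. The set $T$ is not split either, because
each nonempty proper subset is low for at most one player. We also do not
know whether ``three'' can be replaced by ``four'' in Theorem
\ref{t-values}, and we make no claim that the conjecture of \cite{BGM25}
holds for an unbounded number of terminals.

\smallskip

The question of \cite{BGM25} about multistage games also concerns the
three-terminal theorem. Call a multistage game terminal if
$u_i(t)>u_i(c_K)$ for all $i$, $t$, and $K$. Lemma \ref{l-paths} holds for
such games with the same proof. Consequently, the terminal NE given by
Theorems \ref{t-values}--\ref{t-peaked} remains a NE in the multistage
version of the game, provided that $T$ is reachable from $v_0$.

Without reachability the extension fails for a degenerate reason. Take the
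NE-free game of \cite{BGMOV18}, reproduced in \cite[Figure 1]{BGM25}, which
has exactly one directed cycle, and add a loop to each of its terminals.
The result is a multistage game with the same normal form and with
$T=\emptyset$. It is vacuously terminal and has no NE.

\begin{thebibliography}{99}

\bibitem{AMS26}
M. Alluwaym, J. C. A. Main, and S. Schewe,
Simple Nash equilibria for qualitative multiplayer games,
Proc. MFCS 2026, LIPIcs 386 (2026) 85:1--85:17.

\bibitem{AHMS12}
D. Andersson, K. A. Hansen, P. B. Miltersen, and T. B. S{\o}rensen,
Deterministic graphical games revisited,
J. Logic and Computation 22:2 (2012) 165--178.

\bibitem{BFGV24}
E. Boros, P. G. Franciosa, V. Gurvich, and M. Vyalyi,
Deterministic $n$-person shortest path and terminal games on symmetric
digraphs have Nash equilibria in pure stationary strategies,
Int. J. Game Theory 53 (2024) 449--473.

\bibitem{BG03}
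E. Boros and V. Gurvich,
On Nash-solvability in pure stationary strategies of finite games with
perfect information which may have cycles,
Mathematical Social Sciences 46 (2003) 207--241.

\bibitem{BGM25}
E. Boros, V. Gurvich, and K. Makino,
On Nash equilibria in play-once and terminal deterministic graphical games,
\url{https://arxiv.org/abs/2503.17387} (2025).

\bibitem{BGMW11}
E. Boros, V. Gurvich, K. Makino, and W. Shao,
Nash-solvable two-person symmetric cycle game forms,
Discrete Applied Math. 159:15 (2011) 1461--1487.

\bibitem{BGMOV18}
E. Boros, V. Gurvich, M. Milani\v{c}, V. Oudalov, and J. Vi\v{c}i\v{c},
A three-person deterministic graphical game without Nash equilibria,
Discrete Applied Math. 243 (2018) 21--38.

\bibitem{BR09}
E. Boros and R. Rand,
Terminal games with 3 terminals have proper Nash equilibria in pure
positional strategies,
RUTCOR Research Report RRR 22-2009, Rutgers University.

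\bibitem{Gur75}
V. Gurvich,
Solution of positional games in pure strategies,
USSR Comput. Math. and Math. Phys. 15:2 (1975) 74--87.

\bibitem{Gur18}
V. Gurvich,
Backward induction in presence of cycles,
J. Logic and Computation 28:7 (2018) 1635--1646.
Section numbers refer to \url{https://arxiv.org/abs/1711.06760}.

\bibitem{GO14}
V. Gurvich and V. Oudalov,
A four-person chess-like game without Nash equilibria in pure stationary
strategies,
\url{https://arxiv.org/abs/1411.0349} (2014).

\bibitem{Was90}
A. R. Washburn,
Deterministic graphical games,
J. Math. Analysis and Applications 153 (1990) 84--96.

\end{thebibliography}
\end{document}
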